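\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=1.4in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem*{bu}{Borsuk--Ulam theorem}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{A short proof of Holmsen's transversal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, direct proof of Holmsen's strengthening of a transversal theorem of Montejano and Karasev. The Borsuk--Ulam theorem is applied to one explicit weighted average of points, and the transversal is read off from the resulting equation. No separating hyperplanes, simplicial complexes or auxiliary lemmas are needed.
\end{abstract}

\maketitle

\section{Introduction}

Finite families $F_1,\dots,F_n$ of convex sets in $\mathbb{R}^d$ have the \emph{colorful intersection property} if, whenever one set is taken from each family, the $n$ chosen sets share a point. A \emph{$k$-transversal} of a family is an affine flat of dimension $k$ that meets all of its members.

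\smallskip

For $n=d+1$, the colorful Helly theorem \cite{barany} says that this property forces some $F_i$ to have a $0$-transversal. Montejano and Karasev \cite{mk} showed that fewer colors still force transversals of higher dimension, provided the families are small. The best known instance of their work is the following.

\smallskip

\emph{If each of three red convex sets in $\mathbb{R}^3$ meets each of three blue convex sets, then some line meets all three sets of one color.}

\smallskip

Their arguments use the cohomology of Grassmannians. Strausz \cite{strausz} derived the red--blue statement from the non-planarity of $K_{3,3}$, and Holmsen \cite{holmsen} derived the following general result from the Borsuk--Ulam theorem. The aim of this note is to simplify its proof.

\begin{theorem}[Holmsen]\label{main}
Let $F_1,\dots,F_n$ be families of convex sets in $\mathbb{R}^{n+m-1}$ with the colorful intersection property, where $|F_i|=k_i+2$ for integers $k_i\geq 0$ and $m=k_1+\cdots+k_n$. Then $F_i$ has a $k_i$-transversal for some $i$.
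\end{theorem}

\begin{remark*}
The theorem has been approached in the following ways.
\begin{enumerate}[\em (a)]
\item Holmsen \cite{holmsen} argues by contradiction. A criterion of Goodman and Pollack \cite{gp} yields a separating hyperplane for every bipartition of every family. The normal vectors are extended to an equivariant map on a join of barycentric subdivisions, and a second separation argument shows that this map avoids the origin.
\item When the $k_i$ are all equal, the theorem also follows from Tverberg-type theorems of Dobbins, Holmsen and Lee \cite{dhl} and of Holmsen, McCourt, McGinnis and Zerbib \cite{hmmz}. Their proofs go through connectivity bounds for configuration spaces and the theorems of Volovikov and Dold.
\item Here we average the intersection points themselves, with weights given by the coordinates of a cube. The Borsuk--Ulam theorem is the only result we quote. The idea goes back to Bajm\'oczy and B\'ar\'any \cite{bb}, as explained in Section \ref{final}.
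\end{enumerate}
\end{remark*}

\section{Sharpness of the dimension}

We first recall why the theorem fails in dimension $n+m$; the example is that of \cite{holmsen}, in the product form used in \cite{dhl}. Write $\mathbb{R}^{n+m}=\mathbb{R}^{k_1+1}\times\cdots\times\mathbb{R}^{k_n+1}$, and let $F_i$ consist of the preimages, under projection to the $i$th factor, of $k_i+2$ affinely independent points. Every colorful choice of sets has a common point. No flat of dimension $k_i$ meets all members of $F_i$, since its projection would contain these $k_i+2$ points.

Thus the $i$th family accounts for $k_i+1$ dimensions. In the proof it will receive exactly $k_i+1$ coordinates of a cube.

\section{Proof of Theorem \ref{main}}

Put $d=n+m-1$, and let $S$ be the boundary of the cube $[-1,1]^{d+1}$. Radial projection identifies $S$ with the unit sphere and commutes with $x\mapsto -x$, so the Borsuk--Ulam theorem \cite[Theorem 2.1.1]{matousek} takes the following form.

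\begin{bu}
For every continuous map $f:S\to\mathbb{R}^d$ there is a point $x\in S$ with $f(x)=f(-x)$.
\end{bu}

Write $F_i=\{C_{i,0},C_{i,1},\dots,C_{i,k_i+1}\}$. For every tuple $j=(j_1,\dots,j_n)$ with $0\leq j_i\leq k_i+1$, pick a point
\[
p_j\in C_{1,j_1}\cap\cdots\cap C_{n,j_n}.
\]

Since $\sum_i(k_i+1)=d+1$, we may name the coordinates of $x\in S$ as $x_{i,s}$, where $1\leq i\leq n$ and $1\leq s\leq k_i+1$. Give the set $C_{i,s}$ the weight $w_{i,s}(x)$, where
\[
w_{i,0}(x)=1-\max_{s} x_{i,s}
\qquad\text{and}\qquad
w_{i,s}(x)=\max\{x_{i,s},0\}\quad\text{for } s\geq 1.
\]
The weights are continuous and non-negative. Every family has a member of positive weight, because $w_{i,0}(x)=0$ implies $w_{i,s}(x)=1$ for some $s\geq1$. We therefore obtain a continuous map $f:S\to\mathbb{R}^d$ by taking the center of mass
\[
f(x)=\frac{\sum_j \mu_j(x)\,p_j}{\sum_j\mu_j(x)},
\qquad\text{where}\quad
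\mu_j(x)=w_{1,j_1}(x)\cdots w_{n,j_n}(x).
\]

Choose $x\in S$ with $f(x)=f(-x)$. Some coordinate of $x$ equals $\pm1$, and after replacing $x$ by $-x$ if necessary we may assume that $x_{i,t}=1$ for some $i$ and $t$. We show that this family $F_i$ has a $k_i$-transversal. The sets
\[
A=\{s: w_{i,s}(x)>0\}
\qquad\text{and}\qquad
B=\{s: w_{i,s}(-x)>0\}
\]
are disjoint: we have $0\notin A$ since $x_{i,t}=1$, and for $s\geq1$ the numbers $x_{i,s}$ and $-x_{i,s}$ cannot both be positive.

Group the points $p_j$ according to the value $s=j_i$. With the masses $\mu_j(x)$, group $s$ has positive total mass exactly when $s\in A$, and then its center of mass $q_s$ lies in $C_{i,s}$ by convexity. In the same way, the masses $\mu_j(-x)$ give a point $q_s\in C_{i,s}$ for each $s\in B$. Hence
\[
\sum_{s\in A}\alpha_s q_s=f(x)=f(-x)=\sum_{s\in B}\beta_s q_s,
\]
where both sums are convex combinations. As $A$ and $B$ are disjoint, this is a non-trivial affine dependence. Pick $q_s\in C_{i,s}$ arbitrarily for $s\notin A\cup B$. The $k_i+2$ points $q_0,\dots,q_{k_i+1}$ are affinely dependent, so they lie in a flat of dimension $k_i$, and this flat meets every member of $F_i$. \qed

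\section{Final remarks}\label{final}

The proof follows the scheme of Bajm\'oczy and B\'ar\'any \cite{bb} for the topological Radon theorem, which is to map a sphere into a polytope so that antipodal points land in disjoint faces. Our weights, normalized within each family, give such a map into a product of $n$ simplices. Explicit maps into a single simplex were given by Wojciechowski \cite{woj} and Guilbault \cite{guilbault}.

The grid of points $p_j$ is used in \cite{hmmz}, and its multilinear extension to a product of simplices is used by Simon \cite{simon} for a different Tverberg-type problem. The passage from two intersecting convex hulls to a transversal is the easy half of the Goodman--Pollack criterion \cite{gp}. What is added here is the observation that Theorem \ref{main} is a Radon theorem for this multilinear map, together with the weights that make its proof a few lines long.

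\smallskip

Convexity plays no part in finding $i$, $A$ and $B$. Indeed, let $\Delta$ be the simplex whose vertices are the tuples $j$, and let $g:\Delta\to\mathbb{R}^d$ be continuous. Define $f(x)$ as the value of $g$ at the point with barycentric coordinates proportional to $\mu_j(x)$. The same argument shows that the faces spanned by $\{j:j_i\in A\}$ and $\{j:j_i\in B\}$ have intersecting images under $g$. This recovers the two-part case of \cite[Theorem 1]{hmmz}, and extends it to grids whose sides have different lengths.

\smallskip

Like all the general proofs mentioned above, ours uses topology. Holmsen \cite{holmsen} suspects that this cannot be avoided, and we leave the matter open.

\smallskip

\emph{Question.} Does Theorem \ref{main} have a proof using only linear algebra and convexity?

\end{document}
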